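\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Realizability of point processes\\ without a third moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

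\begin{document}
\maketitle

\begin{abstract}
If $\rho_1$ and $\rho_2$ are the density and pair correlation of a point
process, then the functional they define is nonnegative on nonnegative
quadratic polynomials. Kuna, Lebowitz and Speer obtained a converse by adding
cubic inequalities, which control a third moment. We show that the quadratic
inequalities alone suffice, up to an endpoint. Under a domination hypothesis,
satisfied by every bounded pair correlation function and by translation
invariant data of positive density, they hold if and only if
$(\rho_1,\tau\rho_2+(1-\tau)\rho_1\otimes\rho_1)$ is realizable for every
$\tau<1$. The realizing process has local moments of all orders, with bounds of
optimal order in $1-\tau$. The endpoint is attained for soft cores and for
hyperuniform data. For arbitrary data we give a necessary and sufficient
condition involving no moment assumption. No Borel condition can replace it: on
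every infinite space the realizable pairs form a complete analytic set.
\end{abstract}

\section{Introduction}

A \emph{point process} is a random locally finite configuration of particles in
a space $X$. Often all that is known or postulated about it is its density
$\rho_1$ and its pair correlation $\rho_2$, and one must then decide whether
these are \emph{realizable}, that is, whether any process has them. The
question arises in the theory of fluids, in materials science and in the study
of spike trains; see \cite{KLS07,KLS} for its history.

This is a truncated moment problem in infinitely many variables. The pair
$(\rho_1,\rho_2)$ prescribes the expectation $L(P)$ of each quadratic
polynomial $P$ of the configuration, and realizability requires $L(P)\ge0$
whenever $P\ge0$. We call a pair with this property \emph{positive}. Kuna,
Lebowitz and Speer \cite{KLS} proved that positivity is sufficient in the
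presence of a hard core, but not in general. Their main results
\cite[Theorems 3.14 and 3.17]{KLS} characterize the pairs realizable with finite
local third moments, by a larger family of inequalities which involves cubic
polynomials, an unknown constant $R$ and an unknown weight $\chi$.

Lachi\`eze-Rey and Molchanov \cite{LM} replaced the cubic term by a general
``regularity modulus,'' and weakened the hard core to an integrability condition
on $\rho_2$ near the diagonal. Curto, Ghasemi, Infusino and Kuhlmann
\cite{CGIK} gave an extension criterion in commutative algebras. Their general
criteria again require inequalities for an auxiliary function lying outside the
given space of polynomials. More is known in finite dimensions. There the
positive data form the closure of the realizable data, so that interior points
are realizable \cite{FN}, and boundary points are decided by the core variety
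\cite{BF}.

In this paper we remove the third moment condition. The starting point, in
Section~\ref{secdefect}, is that a positive pair differs from a realizable one
by a \emph{defect} of the form $\int\lambda\otimes\lambda\,m(d\lambda)$. Our
main result, Theorem~\ref{main}, shows that an arbitrarily small admixture of a
Poisson process absorbs the defect. In the familiar case of a density $\rho>0$
and a pair correlation function $g$ on $\RR^d$, it says, with no boundedness or
decay assumption on $g$, that
\[
(\rho,g)\text{ is positive}\quad\Longleftrightarrow\quad
(\rho,\,1+\tau(g-1))\text{ is realizable for every }\tau\in[0,1).
\]
The realizing process has finite local moments of every order. Thus for
$\tau<1$ the cubic inequalities of \cite{KLS} are consequences of the quadratic
ones, with an explicit $\chi$ and with $R=36/(1-\tau)$.

One would like to take $\tau=1$. This is possible if $g$ is continuous and
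vanishes at the origin (Section~\ref{secsoft}), or if the pair is hyperuniform
(Section~\ref{secstat}). In general it is not, and in Section~\ref{secexact} we
give a necessary and sufficient condition which covers the endpoint and makes no
assumption at all on the data. That condition is more complicated than a family
of inequalities, and Section~\ref{seccomplex} shows that it has to be: on any
infinite space the set of realizable pairs is complete analytic, and so is not
Borel. It follows that there are realizable pairs to which the theorems of
\cite{KLS} do not apply, and that no countable collection of regularity moduli
captures all realizable pairs. The same construction shows that the
local-to-global statement \cite[Theorem 3.20]{KLS} needs an additional
hypothesis.

Section~\ref{secstat} also treats stationary realizations. We obtain one for
every $\tau<1$ when the compressibility is finite, and we exhibit translation
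invariant data which are realizable, but not by a stationary process. We do not
decide whether the restriction on the compressibility is needed for $\tau<1$.

\section{Definitions}

Let $X$ be a locally compact Hausdorff space with a countable base. We write
$\M(X)$ for the Polish space of nonnegative Radon measures on $X$ with the vague
topology, and $\pr f\lambda=\int f\,d\lambda$. A subset of $\M(X)$ is relatively
compact if and only if it is bounded on each compact subset of $X$ \cite{DVJ}.
The \emph{configurations} $\eta=\sum_i\delta_{x_i}$, with multiple points
allowed, form a closed subset $\N(X)$ of $\M(X)$. A \emph{point process on} a
closed set $S\subset\N(X)$ is a Borel probability measure on $S$. Unless $S$ is
mentioned, $S=\N(X)$.

The factorial power $\eta^{\odot n}$ is the sum of
$\delta_{(x_{i_1},\dots,x_{i_n})}$ over distinct indices $i_1,\dots,i_n$. As in
\cite{KLS}, we put $H_n^\chi(\eta)=\pr{\chi^{\otimes n}}{\eta^{\odot n}}$ for
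$\chi\ge0$. A \emph{quadratic polynomial} is a function
\[
P(\eta)=f_0+\pr{f_1}\eta+\pr{f_2}{\eta^{\odot2}},
\]
with $f_0\in\RR$, $f_1\in C_c(X)$ and $f_2\in C_c(X^2)$ symmetric. The letter
$P$ always denotes such a polynomial. We fix functions
$0\le\chi_1\le\chi_2\le\dots\le1$ in $C_c(X)$ such that every compact set lies
in $\{\chi_k=1\}$ for some $k$, and we set
\[
W_{k,n}(\eta)=\bigl(\pr{\chi_k}\eta^2-n\bigr)_+,\qquad k,n\in\NN.
\]

\subsection{Correlation functions}

The $n$th \emph{correlation function} of a process $\mu$ is the measure
$\rho_n^\mu=\EE_\mu\,\eta^{\odot n}$. All processes considered have finite local
second moments, so $\rho_1^\mu$ and $\rho_2^\mu$ are Radon measures. The Poisson
process of intensity $\lambda$ has $\rho_n=\lambda^{\otimes n}$. The
\emph{$p$-thinning} of a fixed $\eta$, in which particles are kept independently
with probability $p$, has $\rho_n=p^n\eta^{\odot n}$.

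A Radon measure $\sigma$ on $X^2$ is \emph{completely positive} if
\begin{equation}\label{cp}
\sigma=\int\lambda\otimes\lambda\;m(d\lambda)
\end{equation}
for some Borel measure $m$ on $\M(X)\setminus\{0\}$; such an $m$ is necessarily
$\sigma$-finite. We may \emph{rescale} this representation without changing
$\sigma$, by replacing $\lambda$ with $\lambda/c(\lambda)$ and weighting $m$ by
$c(\lambda)^2$, where $0<c<\infty$.

\section{The realizability problem}

Throughout, a \emph{pair} $(\rho_1,\rho_2)$ consists of a nonnegative Radon
measure on $X$ and a symmetric nonnegative Radon measure on $X^2$. We put
$L(P)=f_0+\pr{f_1}{\rho_1}+\pr{f_2}{\rho_2}$.

\begin{definition}
The pair is \emph{realizable on $S$} if $\rho_1=\rho_1^\mu$ and
$\rho_2=\rho_2^\mu$ for some process $\mu$ on $S$. It is \emph{positive on $S$}
if $L(P)\ge0$ whenever $P\ge0$ on $S$.
\end{definition}

\subsection{Necessary conditions}\label{secdefect}

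Realizable pairs are positive, and positivity passes to vague limits. It is
remarked in \cite[Section 3.3]{KLS} that positivity yields a process with the
correct density, though perhaps not the correct pair correlation. We begin by
identifying the discrepancy.

\begin{proposition}\label{defect}
If $(\rho_1,\rho_2)$ is positive on a closed set $S$, then there are a process
$\mu$ on $S$ and a completely positive $\sigma$ with
\begin{equation}\label{decomp}
\rho_1=\rho_1^\mu,\qquad \rho_2=\rho_2^\mu+\sigma .
\end{equation}
Conversely, every pair of the form \eqref{decomp} is positive on $\N(X)$.
\end{proposition}

We need two lemmas. They adapt two devices of the finite-dimensional theory,
approximate representing measures \cite{FN} and mass at infinity \cite{KN}.

\begin{lemma}\label{approx}
Let $U_1,U_2,\dots$ be nonnegative functions on $S$ such that $L(P)\le1$
whenever $P\le U_j$ on $S$ for some $j$. Then there are finitely supported
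processes $\mu_j$ on $S$, with $\EE_{\mu_j}U_j\le2$, whose first two correlation
functions converge vaguely to $(\rho_1,\rho_2)$.
\end{lemma}

\begin{proof}
Choose polynomials $P_1,P_2,\dots$ such that $\EE_{\mu_j}P_i\to L(P_i)$ for all
$i$ implies the required vague convergence. We claim that
$(L(P_1),\dots,L(P_j),1)$ lies in the closed convex hull of
\[
\{(P_1(\eta),\dots,P_j(\eta),r):\eta\in S,\ r\ge U_j(\eta)\}\subset\RR^{j+1}.
\]
Otherwise a separating hyperplane gives $c\ge0$ and a polynomial $P$ with
$P\le cU_j$ on $S$ and $L(P)>c$. But the hypothesis, applied to $P/c'$, gives
$L(P)\le c'$ for every $c'>c$. This proves the claim, and we take for $\mu_j$ a
convex combination which comes within $1/j$ of the point in each coordinate.
\end{proof}

\begin{lemma}\label{limit}
Let $\mu_j$ be processes on a closed set $S$ whose first two correlation
functions converge vaguely to $(\rho_1,\rho_2)$. Along a subsequence, $\mu_j$
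converges weakly to a process $\mu$ on $S$ satisfying \eqref{decomp} with
$\sigma$ completely positive, and
\begin{equation}\label{tail}
\pr{\chi_k^{\otimes2}}\sigma\le\lim_j\EE_{\mu_j}W_{k,n}
\qquad\text{for all }k,n.
\end{equation}
\end{lemma}

\begin{proof}
Let $a_k=\sup_j\EE_{\mu_j}\pr{\chi_k}\eta^2<\infty$ and
$q(\lambda)=\sum_k2^{-k}(1+a_k)^{-1}\pr{\chi_k}\lambda^2$. Then
$\EE_{\mu_j}q\le1$. Since $q$ is lower semicontinuous and $S$ is closed, the set
\[
\Omega=\{(u,\lambda)\in[0,1]\times\M(X):\ q(\lambda)\le1,\text{ and }
\lambda/u\in S\text{ if }u>0\}
\]
is compact. Let $\nu_j$ be the image of $(1+q)\mu_j$ under
$\eta\mapsto(u,u\eta)$, where $u=(1+q(\eta))^{-1/2}$. Its mass is at most $2$,
so along a subsequence $\nu_j$ converges weakly to a measure $\nu$ on $\Omega$.
Let $\mu$ be the image of $u^2\nu|_{u>0}$ under $(u,\lambda)\mapsto\lambda/u$.
Let $m$ be the restriction of $\nu$ to $\{u=0,\lambda\ne0\}$, and define
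$\sigma$ by \eqref{cp}.

If $G(u,\lambda)$ is homogeneous of degree two and continuous on $\Omega$, then
$\int G\,d\nu_j=\EE_{\mu_j}G(1,\eta)$, and therefore
\[
\lim_j\EE_{\mu_j}G(1,\eta)=\EE_\mu G(1,\eta)+\int G(0,\lambda)\,m(d\lambda).
\]
Take first $G=u^2F(\lambda/u)$, extended by $0$ at $u=0$, with $F$ bounded and
continuous on $S$. This shows that $\mu$ is a probability measure and is the
weak limit of $\mu_j$. The choices $G=u\pr{f_1}\lambda$ and
$G=\pr{f_2}{\lambda^{\otimes2}}-u\int f_2(x,x)\lambda(dx)$ give \eqref{decomp}.
Finally, $G=(\pr{\chi_k}\lambda^2-nu^2)_+$ gives \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{defect}]
For the first statement apply Lemma~\ref{approx} with $U_j=0$, and then
Lemma~\ref{limit}. For the converse, let $P\ge0$ on $\N(X)$. Its mean under the
Poisson process of intensity $z\lambda$ is
$f_0+z\pr{f_1}\lambda+z^2\pr{f_2}{\lambda^{\otimes2}}$. Letting $z\to\infty$ we
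find $\pr{f_2}{\lambda^{\otimes2}}\ge0$ for every $\lambda\in\M(X)$. Hence
$L(P)=\EE_\mu P+\pr{f_2}\sigma\ge0$.
\end{proof}

\subsection{Sufficient conditions: Mixing with a Poisson process}

\begin{definition}\label{dom}
The pair $(\rho_1,\rho_2)$ is \emph{dominated} if for each compact $\Lambda$
there is a constant $C$ with $\rho_2(A\times\Lambda)\le C\rho_1(A)$ for all
Borel sets $A\subset X$.
\end{definition}

This says that the expected number of other particles in $\Lambda$, given a
particle at $x$, is bounded in $x$. A dominated pair admits a continuous $\chi$
with $0<\chi\le1$ and
\begin{equation}\label{chi}
\pr\chi{\rho_1}\le1,\qquad
\int_{A\times X}\chi(y)\,\rho_2(dx,dy)\le\rho_1(A)\quad\text{for all }A.
\end{equation}
Indeed, if $C_k$ is the constant for the support of $\chi_k$, we may take
$\chi=\sum_k2^{-k}(1+C_k+\pr{\chi_k}{\rho_1})^{-1}\chi_k$. For $0\le\tau\le1$
put
\[
\rho_2^\tau=\tau\rho_2+(1-\tau)\,\rho_1\otimes\rho_1 .
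\]

\begin{theorem}\label{main}
Let $(\rho_1,\rho_2)$ be dominated and let $\chi$ be as in \eqref{chi}. The
following are equivalent.
\begin{enumerate}
\item[(a)] $(\rho_1,\rho_2)$ is positive.
\item[(b)] $(\rho_1,\rho_2^\tau)$ is realizable for every $\tau\in[0,1)$.
\item[(c)] For every $\tau\in[0,1)$, $(\rho_1,\rho_2^\tau)$ is realizable by a
process with
\begin{equation}\label{moments}
\EE H_n^\chi\le2\Bigl(\frac{18}{1-\tau}\Bigr)^{n-2}\qquad\text{for all }n\ge2.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
(a) The pair is dominated if $\rho_2=g\,\rho_1\otimes\rho_1$ with $g$ bounded.

(b) A positive, translation invariant pair on $\RR^d$ with density $\rho>0$ is
always dominated. To see this, write $\rho_2(dx,dy)=dx\,\gamma(dy-x)$ and
$M(A)=\rho_2(A\times A)+\rho_1(A)$. By \eqref{decomp} and the Cauchy--Schwarz
inequality, $\rho_2(A\times B)^2\le M(A)M(B)$. With $I=[0,1]^d$ we get
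\[
\gamma(\Lambda-x)\le\rho_2\bigl((I+x)\times(\Lambda+I)\bigr)
\le\sqrt{M(I)M(\Lambda+I)},
\]
and $\rho_2(A\times\Lambda)=\int_A\gamma(\Lambda-x)\,dx$. The same argument
works on $\ZZ^d$. Since (b)$\Rightarrow$(a) does not use domination, (a) and (b)
are equivalent for all translation invariant pairs of positive density.

(c) By \eqref{moments}, the cubic inequalities of \cite[Theorem 3.17]{KLS} hold
for $(\rho_1,\rho_2^\tau)$ with this $\chi$ and $R=36/(1-\tau)$.
\end{remark}

The proof thins a configuration and replaces what was removed by Poisson
particles. This is the operation in Mehler's formula for Poisson processes
\cite{LP}. Here the thinning parameter depends on the configuration, and the law
of the configuration is reweighted to compensate.

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (c) implies (b), and (b) implies (a) on letting $\tau\to1$. Assume (a)
and take $\mu$ and $m$ from Proposition~\ref{defect}. Since
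$\pr{\chi^{\otimes2}}\sigma\le\pr{\chi^{\otimes2}}{\rho_2}\le1$, we may rescale
so that $\pr\chi\lambda=1$ for $m$-almost every $\lambda$. Put
$Z=\pr\chi\eta$. The measure $\EE_\mu[Z\eta]+\int\lambda\,m(d\lambda)$ equals
$\int_{y\in X}\chi(y)\rho_2(\cdot,dy)+\chi\rho_1$. So, writing $|m|$ for the
mass of $m$, we have by \eqref{chi}
\begin{equation}\label{Z}
\EE_\mu[Z\eta]+\int\lambda\,m(d\lambda)\le2\rho_1,\qquad
\EE_\mu Z\le1,\qquad \EE_\mu Z^2+|m|\le2 .
\end{equation}
Set
\[
\eps=\frac{1-\tau}{16},\qquad p=p(\eta)=\frac{1-4\eps}{1+\eps Z}.
\]

Let $\omega$ be a random element of the disjoint union
$\N(X)\sqcup\M(X)\sqcup\{*\}$ whose law is $\tau p^{-2}\mu$ on the first part
and $\tau\eps^2m$ on the second, with the remaining mass at $*$. This is
possible because, by \eqref{Z} and $\tau\le(1-8\eps)(1-4\eps)^2$, the first two
parts have total mass at most
\[
\tau(1-4\eps)^{-2}(1+2\eps+2\eps^2)\le(1-8\eps)(1+4\eps)\le1 .
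\]
Define signed measures $\alpha_\omega$ on $X$ and $\Gamma_\omega$ on $X^2$ by
\begin{align*}
\alpha_\eta&=p(\eta-\rho_1),&
\Gamma_\eta&=p^2\bigl(\eta^{\odot2}-\eta\otimes\rho_1-\rho_1\otimes\eta
+\rho_1^{\otimes2}\bigr),\\
\alpha_\lambda&=\lambda/\eps,&
\Gamma_\lambda&=\lambda^{\otimes2}/\eps^2,
\end{align*}
and $\alpha_*=0$, $\Gamma_*=0$. The weights were chosen so that
\begin{equation}\label{EGamma}
\EE\,\Gamma_\omega=\tau\bigl(\rho_2^\mu-\rho_1^{\otimes2}\bigr)+\tau\sigma
=\tau\bigl(\rho_2-\rho_1^{\otimes2}\bigr).
\end{equation}
Since $\EE_\mu\eta=\rho_1$, we also have
\[
\beta:=\EE\,\alpha_\omega
=\frac{\tau\eps}{1-4\eps}\bigl(\EE_\mu[Z\eta]-\EE_\mu[Z]\,\rho_1\bigr)
+\tau\eps\int\lambda\,m(d\lambda).
\]
By \eqref{Z} and $\tau\le1-4\eps$, it follows that
$-\eps\rho_1\le\beta\le2\eps\rho_1$. Let $\theta$ be uniform on $\{0,2\}$ and
independent of $\omega$, and put $\pi=\rho_1-\theta\beta$. Then
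\[
(1-4\eps)\rho_1\le\pi\le(1+2\eps)\rho_1 .
\]
In particular $\pi-p\rho_1\ge0$.

Given $\omega$ and $\theta$, define a random configuration $\zeta$ as follows.
\begin{itemize}
\item If $\omega=\eta$, superpose the $p(\eta)$-thinning of $\eta$ and an
independent Poisson process of intensity $\pi-p(\eta)\rho_1$.
\item If $\omega=\lambda$, take a Poisson process of intensity
$\pi+\lambda/\eps$.
\item If $\omega=*$, take a Poisson process of intensity $\pi$.
\end{itemize}
In each of the three cases
\[
\EE[\zeta\mid\omega,\theta]=\pi+\alpha_\omega,\qquad
\EE[\zeta^{\odot2}\mid\omega,\theta]
=\pi^{\otimes2}+\pi\otimes\alpha_\omega+\alpha_\omega\otimes\pi+\Gamma_\omega .
\]
Now $\EE\pi=\rho_1-\beta$ and
$\EE\pi^{\otimes2}=(\rho_1-\beta)^{\otimes2}+\beta^{\otimes2}$. Hence
$\EE\zeta=\rho_1$, and by independence and \eqref{EGamma},
\[
\EE\zeta^{\odot2}=\bigl((\rho_1-\beta)+\beta\bigr)^{\otimes2}
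+\EE\,\Gamma_\omega=\rho_2^\tau .
\]

It remains to prove \eqref{moments}. Let $Y=\pr\chi{\pi+\alpha_\omega}$ be the
conditional mean of $\pr\chi\zeta$. Since $pZ\le1/\eps$, we have
$Y\le1+2\eps+1/\eps\le18/(1-\tau)$. Moreover
\[
\EE Y^2\le\EE\pr\chi\zeta^2
=\pr{\chi^{\otimes2}}{\rho_2^\tau}+\pr{\chi^2}{\rho_1}\le2 .
\]
Conditionally, $\zeta$ is a sum of independent Bernoulli particles and a Poisson
process, so its $n$th correlation function is at most the $n$th tensor power of
its density. Therefore $\EE H_n^\chi(\zeta)\le\EE Y^n\le2(18/(1-\tau))^{n-2}$.
\end{proof}

The first of the next two examples shows that $\tau=1$ cannot be allowed and
that the exponent in \eqref{moments} is optimal. The second shows that
domination cannot be weakened to absolute continuity; in particular the
finite-dimensional argument by interior points has no general analogue here.

\begin{example}\label{exend}
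Let $X=\{1,2,3,4\}$, with occupation numbers $n_1,\dots,n_4$ and total $N$. Let
$\mu$ give probability $1/2$ to each of $\delta_1+\delta_3$ and
$\delta_2+\delta_4$, and let $\sigma=(\delta_1+\delta_2)^{\otimes2}$. The pair
\eqref{decomp} is positive and dominated. Put $D=n_1-n_2-n_3+n_4$ and
\[
Q=2(D^2+n_1n_4+n_2n_3+n_3n_4)+n_1+n_2-n_3-n_4 .
\]
Then $Q\ge0$. Indeed, $2n_3n_4\ge n_3+n_4$ if $n_3,n_4\ge1$, while
$n_3\le n_1+D^2$ if $n_4=0$, and $n_4\le n_2+D^2$ if $n_3=0$. Also $Q\ge N$ on
the event $G=\{n_1n_2>0\}$. One has $L(Q)=0$ and $L(n_1n_2)=1$.

Any realization of $(\rho_1,\rho_2^\tau)$ therefore satisfies
$\EE[N;G]\le c(1-\tau)$, where $c$ is the Poisson mean of $Q$, and
$\EE[N^2;G]\ge\EE\,n_1n_2\ge1/4$. For $\tau=1$ this is impossible. For $\tau<1$,
H\"older's inequality gives $\EE N^n\ge4^{1-n}(c(1-\tau))^{2-n}$.
\end{example}

\begin{example}
Let $X=[0,1]$, $\rho_1=dx$ and $\rho_2=(1+(xy)^{-1/2})\,dx\,dy$. This pair is
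positive, being of the form \eqref{decomp} with $\mu$ Poisson. Suppose that
$(\rho_1,\rho_2^\tau)$ is realized for some $\tau>0$, and let $A=[0,r]$. Then
$\EE[\eta(A)\eta(X)]\ge4\tau\sqrt r$ and $\EE\,\eta(A)^2\le6r$. By the
Cauchy--Schwarz inequality, $\EE[\eta(X)^2;\eta(A)>0]\ge8\tau^2/3$ for all $r$.
Since $\PP(\eta(A)>0)\le r$, this contradicts $\EE\,\eta(X)^2<\infty$.
\end{example}

\subsection{Sufficient conditions: Soft cores and finite volume}\label{secsoft}

Mixing with a Poisson process destroys the zeros of $\rho_2$. The two results of
this subsection preserve them.

\begin{theorem}\label{soft}
Suppose that for every compact $\Lambda$,
\begin{equation}\label{softcore}
\inf\Bigl\{\sum_i\rho_2(A_i\times A_i)^{1/2}:\ (A_i)
\text{ a countable Borel cover of }\Lambda\Bigr\}=0 .
\end{equation}
Then $(\rho_1,\rho_2)$ is realizable on a closed set $S$ if and only if it is
positive on $S$.
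\end{theorem}

\begin{proof}
In \eqref{decomp} we have $\sigma\le\rho_2$. By Minkowski's inequality,
\[
\sigma(\Lambda\times\Lambda)^{1/2}=\|\lambda(\Lambda)\|_{L^2(m)}
\le\sum_i\|\lambda(A_i)\|_{L^2(m)}\le\sum_i\rho_2(A_i\times A_i)^{1/2}.
\]
Hence $\sigma=0$.
\end{proof}

\begin{remark}
A hard core implies \eqref{softcore}, so this contains
\cite[Theorem 3.4]{KLS}. The condition also holds if $\rho_2=g\,\nu\otimes\nu$,
with $\nu$ a Radon measure and $g$ continuous and zero on the diagonal, however
slowly it vanishes there. In $\RR^d$, covering by cubes and using the
Cauchy--Schwarz inequality shows that it is enough to have
\[
\liminf_{r\to0}\,r^{-d}\rho_2\{(x,y)\in\Lambda^2:|x-y|\le r\}=0
\]
for each compact $\Lambda$. This is weaker than local integrability of
$|x-y|^{-d}$ with respect to $\rho_2$, the type of condition obtained from
packing numbers in \cite[Section 3]{LM}.
\end{remark}

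By thinning, the densities at which a given $g$ is realizable form an interval
\cite{KLS07}. In finite volume, positivity determines the end of this interval
exactly.

\begin{theorem}\label{thin}
Suppose that $\rho_1(X)<\infty$ and $\rho_2(A\times X)\le C\rho_1(A)$ for all
$A$. Then $(\rho_1,\rho_2)$ is positive if and only if $(t\rho_1,t^2\rho_2)$ is
realizable for every $t\in(0,1)$. In that case it is realizable with at most $K$
particles, for any integer $K\ge2$ with $K\ge1+tC(1-t)^{-C}$.
\end{theorem}

\begin{proof}
One direction follows on letting $t\to1$. For the other, take $\mu$ and $m$ from
Proposition~\ref{defect}, rescaled so that $\lambda(X)=1$, and let $\mu_t$ be
the $t$-thinning of $\mu$. Write $N=\eta(X)$. Under the probability
$\eta(A)\mu(d\eta)/\rho_1(A)$ the mean of $N-1$ is at most $C$. By Jensen's
inequality, the $\mu_t$-probability of having exactly one particle, located in
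$A$, is
\begin{equation}\label{single}
\EE_\mu\bigl[t(1-t)^{N-1}\eta(A)\bigr]\ge t(1-t)^C\rho_1(A).
\end{equation}

We modify the measure $\mu_t$ in three steps. First, replace each configuration
with $n>K$ particles by a uniformly chosen set of $K$ of them, multiplying its
weight by $n(n-1)/(K(K-1))$. This preserves the second correlation function.
Second, add configurations of $K$ independent particles with law $\lambda$, with
weight $t^2m(d\lambda)/(K(K-1))$. The second correlation function is now
$t^2\rho_2$, and the first has increased by a measure $\Delta$ with
\[
0\le\Delta\le\frac{t^2\rho_2(\cdot\times X)}{K-1}\le t(1-t)^C\rho_1 .
\]
Third, subtract $\Delta$ from the one-particle configurations, as \eqref{single}
allows. The correlation functions are now $(t\rho_1,t^2\rho_2)$.

No step increases the integral of $1-N$: in the first, a unit mass changes it by
$(n-1)(1-n/K)\le0$. Since the integral of $N$ has its original value, the total
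mass is at most $1$. Put the remaining mass on the empty configuration.
\end{proof}

\subsection{Necessary and sufficient conditions for arbitrary data}
\label{secexact}

We now drop every hypothesis on the pair. Let $\F$ be the space of continuous
functions $F$ on $S$ with $|F|\le C(1+\pr{\chi_k}\eta^2)$ for some $C$ and $k$.
Let $\K$ be the smallest subset of $\F$ such that
\begin{enumerate}
\item[(i)] $F\in\K$ whenever $F\in\F$ and $F\le P-L(P)$ on $S$ for some $P$;
\item[(ii)] $F\in\K$ whenever $F\in\F$ is the pointwise limit of an increasing
sequence in $\K$.
\end{enumerate}
Positivity says that (i) alone does not produce the constant function $1$.

\begin{theorem}\label{exact}
For any pair and any closed $S\subset\N(X)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $(\rho_1,\rho_2)$ is realizable on $S$.
\item[(b)] $1\notin\K$.
\item[(c)] There are integers $n_1,n_2,\dots$ such that $L(P)\le1$ whenever
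$P\le\sum_{k\le j}W_{k,n_k}$ on $S$ for some $j$.
\end{enumerate}
\end{theorem}

\begin{remark}
The implication (c)$\Rightarrow$(a) is a regularity modulus argument in the
spirit of \cite[Theorem 2.6]{LM}. What is added here is that (c) is also
necessary, as de la Vall\'ee Poussin's theorem suggests, and that it has the
form (b), in which no auxiliary function has to be found. The use of monotone
limits to obtain countable additivity is related to Delbaen's representation
theorem \cite{Del}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{exact}]
If $\mu$ realizes the pair, then $\{F\in\F:\EE_\mu F\le0\}$ has properties (i)
and (ii). It therefore contains $\K$, and (b) follows.

Assume (b). If $F\in\F\setminus\K$, then since $F-W_{k,n}\uparrow F$ as
$n\to\infty$, some $F-W_{k,n}$ lies outside $\K$. Starting from $F=1$, we choose
$n_1,n_2,\dots$ in turn so that $1-U_j\notin\K$ for all $j$, where
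$U_j=\sum_{k\le j}W_{k,n_k}$. If $P\le U_j$ and $L(P)>1$, then
$1-U_j\le(-P)-L(-P)$, so $1-U_j\in\K$ by (i). This contradiction proves (c).

Assume (c), and apply Lemma~\ref{approx} to these $U_j$ and then
Lemma~\ref{limit}. As the $U_j$ increase, \eqref{tail} gives
$\sum_k\pr{\chi_k^{\otimes2}}\sigma\le2$. The terms of this series are
nonnegative and nondecreasing, so they all vanish. Thus $\sigma=0$.
\end{proof}

\section{Realizability for stationary processes}\label{secstat}

Let $X=\RR^d$ or $\ZZ^d$, with Lebesgue or counting measure $dx$, and let
$(\rho_1,\rho_2)$ be translation invariant, with $\rho_1=\rho\,dx$. Put
$\Lambda_\ell=[0,\ell)^d\cap X$ for $\ell\in\NN$, and
\[
V(\Lambda)=\rho_2(\Lambda\times\Lambda)+\rho_1(\Lambda)-\rho_1(\Lambda)^2,
\qquad \kappa=\liminf_{\ell\to\infty}\ell^{-d}V(\Lambda_\ell).
\]
We call $\kappa$ the \emph{compressibility}. If $\rho_2=\rho^2g(y-x)\,dx\,dy$
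with $g-1$ integrable, then $\kappa=\rho+\rho^2\int(g-1)$. The pair is
\emph{hyperuniform} if $\kappa=0$.

\begin{theorem}\label{stat}
Let $(\rho_1,\rho_2)$ be positive and translation invariant.
\begin{enumerate}
\item[(a)] If $\kappa=0$, or if \eqref{softcore} holds, then $(\rho_1,\rho_2)$
is realizable by a stationary process.
\item[(b)] If $\rho>0$ and $\kappa<\infty$, then $(\rho_1,\rho_2^\tau)$ is
realizable by a stationary process for every $\tau\in[0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\mu_j$ from Lemma~\ref{approx} with $U_j=0$, and average $\mu_j$ over the
translations in $\Lambda_\ell$. For fixed $\ell$ the averaged correlation
functions still converge to $(\rho_1,\rho_2)$, so they do so along some diagonal
sequence $j=j(\ell)$, $\ell\to\infty$. The averages differ from any fixed
translate of themselves by $o(1)$ in total variation. Lemma~\ref{limit} thus
gives \eqref{decomp} with $\mu$ stationary, and $\sigma$ is then translation
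invariant.

We have $V(\Lambda)=\operatorname{Var}_\mu\eta(\Lambda)
+\sigma(\Lambda\times\Lambda)$, and by monotone convergence
\[
\ell^{-d}\sigma(\Lambda_\ell\times\Lambda_\ell)
=\sum_{z\in\ZZ^d}\prod_{i=1}^d\Bigl(1-\frac{|z_i|}\ell\Bigr)_+
\sigma\bigl(\Lambda_1\times(\Lambda_1+z)\bigr)
\ \uparrow\ \sigma(\Lambda_1\times X)=:s .
\]
Hence $s\le\kappa$. If $\kappa=0$, then $\sigma=0$. The same is true under
\eqref{softcore}, by the proof of Theorem~\ref{soft}. This proves (a).

For (b), we have $\sigma(\cdot\times X)=s\,dx$ with $s<\infty$. So $m$-almost
every $\lambda$ is finite, and after rescaling $\lambda(X)=1$ and
$\int\lambda\,m(d\lambda)=s\,dx$. We may assume $\tau>0$. Put $a=\tau/(1-\tau)$
and choose $\eps>0$ with $a\eps s\le\rho$. Let $\Pi$ be a Poisson process on
$\M(X)$ of intensity $a\eps^2m$, and let
\[
\xi=(\rho-a\eps s)\,dx+\eps^{-1}\sum_{\lambda\in\Pi}\lambda .
\]
This random measure has mean $\rho_1$ and covariance $a\sigma$. The third
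cumulant of $\xi(\Lambda)$ is
$a\eps^{-1}\int\lambda(\Lambda)^3\,m(d\lambda)\le a\eps^{-1}s|\Lambda|$.
Therefore the process which, given $\xi$, is Poisson of intensity $\xi$ realizes
$(\rho_1,\rho_1^{\otimes2}+a\sigma)$, and its local third moments are bounded
uniformly under translations.

Average this process over $\Lambda_\ell$ and apply Lemma~\ref{limit}. Since
$W_{k,n}\le n^{-1/2}\pr{\chi_k}\eta^3$, \eqref{tail} shows that the stationary
limit $\nu$ has no defect (compare \cite[Proposition 4.1]{KLS}). The mixture
$\tau\mu+(1-\tau)\nu$ realizes $(\rho_1,\rho_2^\tau)$.
\end{proof}

In \cite[Section 4]{KLS} it is shown that a realizable invariant pair has a
stationary realization, provided that it has a realization with a uniform third
moment bound. Such a proviso cannot simply be omitted.

\begin{example}
Let $X=\ZZ$ and define $\mu$ as follows. With probability $1/2$ the
configuration is empty. Otherwise choose uniformly a residue class modulo $3$
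and a level $M\in\{1,2\}$, and put independent Poisson($M$) numbers of particles
on the sites of that class. Let $\sigma=\sum_x(\delta_x+\delta_{x+1})^{\otimes2}$
and consider the invariant pair \eqref{decomp}.

This pair has no stationary realization. Indeed, $\rho_2(x,y)=0$ unless
$y-x\in3\ZZ\cup\{\pm1\}$. On the event that $0$ and $1$ are both occupied, which
has positive probability, no site $y$ with $|y|>2$ can be occupied. But a
stationary process is almost surely empty or infinite.

Nevertheless the pair is realizable. Choose positive integers $K_x$ with
$\sum_x1/K_x\le1/100$. On disjoint parts of the empty event, of probabilities
$K_x^{-2}$, use the configurations $K_x(\delta_x+\delta_{x+1})$. This adds
$\sigma$ to $\EE[\eta\otimes\eta]$ and $\eps_x=1/K_x+1/K_{x-1}$ to $\EE\eta_x$.
Next choose disjoint events $A_{x,M}$ of probability $4\eps_x$, independent of
the Poisson variables, on which the class is that of $x$ and the level is $M$.
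On $A_{x,M}$ replace $\eta_x$ by an independent variable with the same second
moment, and with mean $1/2$ if $M=1$ and $9/4$ if $M=2$. The laws
$\frac78\delta_0+\frac18\delta_4$ and
$\frac18\delta_0+\frac38\delta_2+\frac12\delta_3$ will do. This changes
$\EE\eta_x$ by $4\eps_x(-\frac12+\frac14)=-\eps_x$. It changes
$\EE\eta_x\eta_y$, for $y\ne x$ in the same class, by
$4\eps_x(-\frac12\cdot1+\frac14\cdot2)=0$. The result is a realization.
\end{example}

\section{Complexity of the set of realizable pairs}\label{seccomplex}

The positive pairs form a closed set, and those satisfying the condition of
\cite[Theorem 3.14]{KLS} form an $F_\sigma$ set. We show that realizability
itself has no such description.

A \emph{tree} is a nonempty set $T$ of finite sequences of positive integers,
closed under taking initial segments. Its root is $\varnothing$, and $t^-$
denotes the parent of $t\ne\varnothing$. The trees form a Polish space. Those
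with an infinite branch form a complete analytic set, which is neither Borel nor
coanalytic \cite[Section 27.A]{Kec}. This remains true if, as we shall, we
consider only trees containing the sequence $(1)$.

\begin{theorem}\label{complex}
Let $X$ be infinite. There is a continuous map $T\mapsto(\rho_1^T,\rho_2^T)$
from trees to positive, dominated pairs of finite measures such that
$(\rho_1^T,\rho_2^T)$ is realizable if and only if $T$ has an infinite branch.
Consequently the set of realizable pairs is complete analytic in the vague
topology.
\end{theorem}

The set is analytic because it is the image, under a Borel map, of the Borel set
of processes with finite local second moments. So only the map has to be
constructed. The idea is that a defect at a node of the tree can be removed only
by creating a smaller defect at one of its children.

To each finite sequence $t$ assign four points of $X$, whose occupation numbers
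we call $a_t$ and $w_t=(w_{t,1},w_{t,2},w_{t,3})$. If $t\ne\varnothing$, assign
five more, with occupation numbers $b_t=(b_{t,1},b_{t,2},b_{t,3})$, $y_t$ and
$z_t$. All these points are distinct. For $u\in\RR^3$ write $|u|=u_1+u_2+u_3$.
Let $e_1,e_2,e_3$ be the standard basis, $\one=e_1+e_2+e_3$ and $f_i=\one-e_i$.
Consider the following rules.
\begin{enumerate}
\item[(R1)] $\sum_ta_t=1$, and $a_t=0$ for $t\notin T$.
\item[(R2)] $a_tw_s=0$ unless $t\ne\varnothing$ and $s\in\{t,t^-\}$.
\item[(R3)] $z_t=|w_t|-2a_t$ and $y_t=|b_t|+w_{t,1}-2a_t$ for $t\ne\varnothing$.
\item[(R4)] $a_tz_t=0$ and $w_{t^-}\cdot b_t=0$ for $t\ne\varnothing$.
\end{enumerate}
For $t\ne\varnothing$ and $u,w,b\in\RR^3$, let $\eta_t(u,w,b)$ be the vector of
occupation numbers with $a_t=1$, $w_t=u$, $w_{t^-}=w$ and $b_t=b$, with all other
$a$, $w$ and $b$ variables zero, and with all $y$ and $z$ variables given by
(R3). Let $v_s(w)$ be the vector with $w_s=w$ and, if $s\ne\varnothing$, with
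$z_s=|w|$ and $y_s=w_1$, all other entries being zero. Then
\begin{equation}\label{affine}
\eta_t(u,w,b)=\eta_t(0,0,b)+v_t(u)+v_{t^-}(w).
\end{equation}
Define
\[
D_t=\bigl\{\eta_t(f_j,kf_i,le_i):\ i,j\in\{1,2,3\},\ k\in\{0,1,2\},\
l\in\{2,3,4\}\bigr\}.
\]
This is a set of at most $81$ configurations, each with at most $20$ particles.
They obey (R1)--(R4) when $t\in T$.

Fix numbers $p_t>0$ with $\sum_tp_t\le1/81$. Let $\mu_T$ give mass $p_t$ to each
element of $D_t$, for $t\in T\setminus\{\varnothing\}$, and the remaining mass to
the one-particle configuration with $a_\varnothing=1$. Define
\[
\rho_1^T=\rho_1^{\mu_T},\qquad
\rho_2^T=\rho_2^{\mu_T}+v_\varnothing(\one)^{\otimes2}.
\]
These measures depend continuously on $T$ in total variation. The pair is
positive by Proposition~\ref{defect}. It is dominated because
$\rho_2^T(A\times X)\le(20+3/p_{(1)})\rho_1^T(A)$.

Put $\Psi(\eta)=(1,\eta,\eta\otimes\eta)$ and
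$\Theta_s(w)=(0,0,v_s(w)^{\otimes2})$. A measure $\mu$ on configurations
realizes the pair if and only if
\begin{equation}\label{target}
\int\Psi\,d\mu=\int\Psi\,d\mu_T+\Theta_\varnothing(\one).
\end{equation}

\begin{lemma}\label{branch}
If $(\rho_1^T,\rho_2^T)$ is realizable, then $T$ has an infinite branch.
\end{lemma}

\begin{proof}
Each rule says that certain nonnegative functions of degree at most two vanish;
for a linear equation, take its square. These functions vanish $\mu_T$-almost
surely, and contain no monomial $w_{\varnothing,i}w_{\varnothing,j}$. By
\eqref{target} they have mean zero under a realizing process, which therefore
obeys the rules almost surely. Now let
\[
Q_s=\sum_iw_{s,i}^2-2\sum_{i<j}w_{s,i}w_{s,j}.
\]
Every $Q_s$ vanishes $\mu_T$-almost surely. So under the realizing process
$\EE Q_\varnothing=-3$, and $\EE Q_s=0$ for $s\ne\varnothing$. Call $s$
\emph{active} if $\PP(Q_s<0)>0$. The root is active, and it suffices to show
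that each active node has an active child in $T$.

Suppose that $Q_s<0$. Then all three entries of $w_s$ are positive. Let $t\in T$
be the node with $a_t=1$. By (R2), $t\ne\varnothing$ and $s\in\{t,t^-\}$. By
(R3) and (R4), $|w_t|=2$, so $s=t^-$. Then (R4) forces $b_t=0$, and $y_t\ge0$
gives $w_{t,1}\ge2$. Thus $w_t=2e_1$ and $Q_t=4$.

An active $s$ therefore has a child $t\in T$ with $\PP(Q_t>0)>0$. Since
$\EE Q_t=0$, this child is active.
\end{proof}

\begin{lemma}\label{push}
Let $t\ne\varnothing$ and let $t'$ be a child of $t$. For $K\in\NN$ consider the
configurations
\[
\xi_1=\eta_t(2e_1,K\one,0),\qquad \xi_2=\eta_t(2e_2,0,2e_1),\qquad
\xi_3=\eta_t(2e_3,0,2e_1).
\]
There are $A$ and $B$, independent of $K$, in the linear span $E$ of
$\Psi(D_t\cup D_{t'})$, such that
\begin{equation}\label{step}
\Theta_{t^-}(\one)=K^{-2}\sum_{i=1}^3\Psi(\xi_i)+4K^{-2}\Theta_t(\one)
-K^{-2}(A+KB).
\end{equation}
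\end{lemma}

\begin{proof}
The $\xi_i$ have nonnegative integer entries, since $y_t=z_t=0$ in each. The
vector $\Psi(\eta_t(f_j,kf_i,le_i))$ is a polynomial of degree at most two in
each of $k$ and $l$. It lies in $E$ for three values of each, hence for all real
$k$ and $l$. Its coefficient of $k^2$ is $\Theta_{t^-}(f_i)$, which is therefore
in $E$. The same argument for $t'$ gives $\Theta_t(f_i)\in E$.

By \eqref{affine}, the function
\[
\phi(u,w,b)=\Psi(\eta_t(u,w,b))-\Theta_t(u)-\Theta_{t^-}(w)
\]
is affine in $u$ and in $w$ separately. We have just seen that
$\phi(f_j,kf_i,le_i)\in E$ for all real $k$ and $l$. The affine hull of the
$f_j$ is the plane $|u|=2$, and that of the three lines $\RR f_i$ is $\RR^3$.
Hence $\phi(u,w,0)\in E$ and $\phi(u,0,2e_1)\in E$ whenever $|u|=2$ and
$w\in\RR^3$. Finally,
\[
\sum_i\Theta_t(e_i)+\Theta_t(\one)=\sum_i\Theta_t(f_i)\in E .
\]
It follows that $\sum_i\Psi(\xi_i)+4\Theta_t(\one)-K^2\Theta_{t^-}(\one)$ lies
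in $E$ and is affine in $K$. This is \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complex}]
By Lemma~\ref{branch}, it remains to realize the pair when $T$ has a branch
$\varnothing=t_0,t_1,t_2,\dots$. Starting from $\mu_0=\mu_T$ and $c_0=1$, we
construct probability measures $\mu_k$ and numbers $c_k>0$ with
\begin{equation}\label{induct}
\int\Psi\,d\mu_k+c_k\Theta_{t_k}(\one)
=\int\Psi\,d\mu_T+\Theta_\varnothing(\one).
\end{equation}
At step $k\ge1$, apply Lemma~\ref{push} with $t=t_k$ and $t'=t_{k+1}$, and
multiply \eqref{step} by $c_{k-1}$. Choose $K\ge3$ so large that
$c_{k-1}K^{-2}(A+KB)$ is a combination of the $\Psi(\eta)$,
$\eta\in D_t\cup D_{t'}$, with coefficients of modulus at most
$\frac12\min(p_t,p_{t'})$. Subtract these coefficients from the weights of
$\mu_{k-1}$, and add mass $c_{k-1}K^{-2}$ at each $\xi_i$. Call the result
$\mu_k$, and put $c_k=4c_{k-1}K^{-2}$.

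Then \eqref{induct} holds, and its first component says that $\mu_k$ has mass
$1$. Each $D_t$ is altered in at most two steps, so all weights stay
nonnegative. We have $c_k\le(4/9)^k$, and since $\xi_i(X)=O(K)$,
\[
\int(1+\eta(X)^2)\,d|\mu_k-\mu_{k-1}|\le C\,(c_{k-1}+p_{t_k}+p_{t_{k+1}})
\]
with an absolute constant $C$. The right side is summable in $k$. So $\mu_k$
converges to a probability measure on finite configurations which satisfies
\eqref{target}.
\end{proof}

\begin{corollary}
Let $X$ be infinite.
\begin{enumerate}
\item[(a)] No family of inequalities indexed by a Polish space, jointly Borel in
the index and the pair, characterizes realizability.
\item[(b)] Let $\Phi_1,\Phi_2,\dots$ be functions on $\N(X)$ such that each
condition $\sup\{L(P):P\le\Phi_i\}<\infty$ implies realizability. Then some
realizable pair satisfies none of these conditions.
\item[(c)] If $X$ is not discrete, then some realizable dominated pair has no
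realization with finite local third moments.
\end{enumerate}
\end{corollary}

\begin{proof}
A family as in (a) defines a coanalytic set, and the conditions in (b) define an
$F_\sigma$ set. Neither can be complete analytic. For (c), choose the points in
the construction inside a compact set. By \cite[Theorem 3.14]{KLS}, the trees
whose pairs are realizable with a finite third moment then form an $F_\sigma$
set, which cannot contain all trees with an infinite branch.
\end{proof}

\begin{remark}
Theorem 3.20 of \cite{KLS} asserts that a pair on $\RR^d$ is realizable if its
restriction to each ball of an exhausting sequence is realizable with a finite
third moment. The construction gives a counterexample. Let the chosen points
form a locally finite set, and let $T$ consist of all sequences of length at
most two. By Lemma~\ref{branch} the pair is not realizable. Given a ball, choose
$t_1=(n)$ such that all points assigned to $t_1$ lie outside it, and carry out
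the first step of the last construction with $t_2=(n,1)$. By \eqref{induct},
$\mu_1$ realizes the restriction of the pair to the ball, with a bounded number
of particles. The limiting argument in \cite{KLS} is valid if the third moments
in each fixed ball are bounded uniformly as the larger ball grows; otherwise a
defect can appear in the limit.
\end{remark}

\end{document}
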